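\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\head}{head}

\title{\bf Asymptotic normality of the giant strong component in arbitrary random digraphs with independent arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pittel and Poole proved that the giant strong component of $D(n,p=c/n)$, $c>1$, has Gaussian fluctuations. We show that this is an instance of a general law. Consider any random digraph on $n$ vertices with independent arcs, and let $\sigma$ be the standard deviation of the size of its largest strong component. Suppose that, outside an event of probability $\exp(-(\ln n)^5)$, the giant component is unique and no single arc is responsible for more than $o(\sigma/(\ln n)^6)$ of its vertices. We prove that its size is then asymptotically normal, with a Berry--Esseen bound whose constant is absolute. Nothing is assumed about degrees, symmetry, geometry or expansion, and the condition on a single arc is best possible up to the logarithmic factor. Bond, site and hyperedge percolation on arbitrary finite graphs and hypergraphs are special cases. As an application, we obtain joint normality of the numbers of vertices and arcs of the strong giant in every sparse symmetric model whose undirected version has a linear giant and a small second component, with overwhelming probability. The proof rests on two inequalities, for pivotal arcs in series and in parallel, which hold in every digraph.
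\end{abstract}

\section{Introduction}

\subsection{Definitions and main results}

Let $V$ be a set of $n\ge2$ vertices. Our object is the random digraph $D$ on $V$ in which each ordered pair $e$ of distinct vertices is an arc with its own probability $p_e\in[0,1]$, independently of the other pairs. When all $p_e$ equal $p$, this is $D(n,p)$. We write $\Out(x)$ and $\In(x)$ for the sets of descendants and ancestors of $x$, both including $x$. Their intersection is the strong component of $x$.

Karp~\cite{Karp} and \L uczak~\cite{Luczak} showed that $D(n,c/n)$ has a giant strong component when $c>1$. Pittel and Poole~\cite{PP} proved that its numbers of vertices and arcs are jointly Gaussian in the limit. Their argument follows a deletion process through a four-dimensional Markov chain, and so depends on the full symmetry of the model. Our aim is to identify a cause of normality that does not refer to any model.

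Give each vertex $x$ a weight $w_x\in[0,1]$, and put $w(S)=\sum_{x\in S}w_x$. Let $L_1\ge L_2$ be the two largest weights of strong components of $D$, with $L_2=0$ if there is only one component. The largest loss that one random arc can cause is
\[
\Lambda=\max\{L_1(D)-L_1(D-e):\ e\text{ is an arc of }D,\ p_e<1\},
\]
where $\max\emptyset=0$. Our main result says that a Lindeberg-type condition on $\Lambda$ is all that a unique giant needs in order to be Gaussian.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $\lambda\ge1$, $m\ge4\lambda$ and $k\ge1$ be such that
\begin{equation}\label{hyp}
P\bigl(L_2\le m<L_1,\ \Lambda\le\lambda\bigr)\ge1-e^{-k},
\end{equation}
and let $\sigma^2=\Var L_1>0$. Then
\[
\sup_{y\in\mathbb R}\left|P\left(\frac{L_1-EL_1}{\sigma}\le y\right)-P\bigl(\mathcal N(0,1)\le y\bigr)\right|
\le C\left(\frac{(\ln n)^2}{\sqrt k}+\frac{k\lambda\ln n}{\sigma}\right)^{1/4}.
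\]
In particular, $(L_1-EL_1)/\sigma\overset{d}{\implies}\mathcal N(0,1)$ for every sequence of models that satisfies \eqref{hyp} with $k=(\ln n)^5$ and $\lambda=o(\sigma/(\ln n)^6)$.
\end{theorem}

Since weights $0$ and probabilities $1$ are allowed, strong components encode the other usual kinds of percolation. To represent an undirected edge or a hyperedge $h$, present with probability $p$, add two vertices $h',h''$ of weight $0$, an arc $h'h''$ of probability $p$, and sure arcs $uh'$, $h''u$ for all $u\in h$. To represent a site $v$ that is open with probability $p$, route all arcs into $v$ through one arc of probability $p$. To represent the set reachable from a root, add sure arcs from all vertices to the root. Theorem~\ref{main} applies in each case, with $n$ the order of the enlarged digraph and $\Lambda$ the largest loss caused by closing one element.

For sparse digraphs with a giant of linear size, the variance need not be estimated separately. Let $V_1$ and $A_1$ be the vertex set and the arc set of the largest strong component. We call $(|V_1|,|A_1|)$ \emph{asymptotically Gaussian} if, after each coordinate is standardized, the pair converges in distribution along every subsequence on which its correlation coefficient converges, the limit being Gaussian with that correlation. In the next two theorems all weights equal $1$, the numbers $\delta\in(0,1/2)$ and $\Delta$ are fixed, $n\to\infty$, and
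\begin{equation}\label{sparse}
\prod_u(1-p_{uv})\ge e^{-\Delta},\qquad \prod_u(1-p_{vu})\ge e^{-\Delta}\qquad(v\in V).
\end{equation}

\begin{theorem}\label{joint}
Assume \eqref{sparse}. Suppose that with probability at least $1-\exp(-(\ln n)^5)$ we have $L_1\ge\delta n$, $L_2\le n^{1-\delta}$ and $\Lambda\le n^{1/2-\delta}$. Then $(|V_1|,|A_1|)$ is asymptotically Gaussian, and both variances are $\Omega(n)$.
\end{theorem}

When $p_{uv}=p_{vu}$, the hypothesis can be read off the undirected random graph $G$ with the same edge probabilities.

\begin{theorem}\label{symmetric}
{\bf (i)} Assume \eqref{sparse} and $p_{uv}=p_{vu}$. Suppose that with probability at least $1-\exp(-(\ln n)^6)$ the largest component of $G$ has at least $\delta n$ vertices, and every other component has at most $n^{1/2-\delta}$. Then the conclusion of Theorem~\ref{joint} holds for $D$.

{\bf (ii)} For every $c>1$ there is $\gamma>0$ for which the following is true. Take $d$-regular graphs on $n$ vertices whose nontrivial eigenvalues are at most $\gamma d$ in absolute value. Retain each of the two orientations of each edge independently with probability $p$, where $pd\to c$. Then the conclusion of Theorem~\ref{joint} holds.
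\end{theorem}

For complete graphs, part (ii) gives the joint normality in $D(n,c/n)$ found in~\cite{PP}. Our method does not evaluate the mean and the covariance, as is done there. Nor do we treat $D(n,m)$, or the conjecture in~\cite{PP} on the range $np-1\gg n^{-1/3}$.

\subsection{Earlier work, undirected and directed}

Normality of the undirected giant goes back to Stepanov~\cite{Stepanov}. It was extended, for the Erd\H os--R\'enyi graph, by Pittel~\cite{Pittel} and by Pittel and Wormald~\cite{PW}, and given a martingale proof by Bollob\'as and Riordan~\cite{BR}. Other models have been treated one at a time: lattices by Penrose~\cite{Penrose}, uniform hypergraphs by Behrisch, Coja-Oghlan and Kang~\cite{BCK} and by Bollob\'as and Riordan~\cite{BRh}, and the configuration model by Barbour and R\"ollin~\cite{BaR}. For inhomogeneous random graphs see Bhamidi, Budhiraja and Sakanaveeti~\cite{BBS}, Clancy~\cite{Clancy}, and Ma and Sun~\cite{MS}. These proofs use either spatial ergodicity or a mean-field description of the graph. For general weighted graphs, Aldous~\cite{Aldous} proved weak concentration of the time at which a giant emerges. Nogawa and Hasegawa~\cite{NH} report non-Gaussian limits in strongly inhomogeneous networks.

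In the directed case, laws of large numbers are known for given degrees (Cooper and Frieze~\cite{CF}), for inhomogeneous digraphs (Bloznelis, G\"otze and Jaworski~\cite{BGJ}), and for expanders (Alimohammadi, Borgs and Saberi~\cite{ABS}). The closest distributional result that we know is~\cite{PP}. The obstacle pointed out there is that a strong component is the intersection of a forward search and a backward search, and the two are dependent. We never run both searches at once. Each of our estimates splits into a forward half and a backward half, which are proved separately.

\subsection{Switching to pivotal arcs}

Let the arcs arrive at random times, and consider the Doob martingale of $L_1$. Its jumps are small, so the task is to show that its quadratic variation is nearly constant. As in the second order Poincar\'e inequalities of Chatterjee~\cite{Chatterjee} and of Last, Peccati and Schulte~\cite{LPS}, this is a question about second differences. Two arcs interact in deciding whether a vertex $x$ belongs to the giant in just two ways. They are \emph{in series} if $x$ needs both, and \emph{in parallel} if $x$ needs one and either will do.

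The condition $\Lambda\le\lambda$ limits the weight of the vertices that depend on one arc. We need information in the opposite direction, about the arcs on which one vertex depends. Section~\ref{sec:series} obtains it for arcs in series, from the nested structure of the sets that single arcs cut off. Section~\ref{sec:parallel} deduces the bound for arcs in parallel by a thinning argument. Both sections use the fact that the number of arcs found by a search is close to its compensator. The use of such fluctuations to control pivotal edges is due to Aizenman, Kesten and Newman~\cite{AKN}. These two bounds concern deterministic weights on the arcs, and Section~\ref{sec:feedback} extends them to weights that depend on the past. Theorem~\ref{main} is proved in Section~\ref{sec:cf}, and Theorems~\ref{joint} and~\ref{symmetric} in Section~\ref{sec:joint}.

\subsection{The role of the hypotheses}

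Uniqueness cannot be dropped: for two disjoint copies of $D(n,c/n)$ the limit is the maximum of two independent Gaussians. Nor can $\lambda$ be of order $\sigma$. To see this, attach to a long sure cycle a directed ear with $\lambda$ inner vertices, all of whose arcs are sure except one, of probability $1/2$. Then $L_1$ takes two values and $\sigma=\lambda/2$.

Less obviously, it is not enough that $\Lambda/\sigma\to0$ in probability. Take vertices $o,u_1,\dots,u_N$ and $y_1,\dots,y_M$, with $M=\lfloor e^{\sqrt N}\rfloor$. Give the arcs $ou_i$, $u_iy_j$ and $y_jo$ probabilities $1/2$, $N^{-1/2}$ and $1$. If $o$ has out-degree $N/2+\xi\sqrt N/2$, with $\xi$ bounded, then the number of $y_j$ outside the giant is binomial with mean $\exp(\sqrt N/2-1/4-\xi/2+o(1))$. So $(n-L_1)e^{-\sqrt N/2}$ has a lognormal limit. Yet one arc accounts for only $O(e^{\sqrt N/2}/\sqrt N)$ vertices, so $\Lambda=O(\sigma/\ln n)$ in probability. We make no claim that the powers of $\ln n$ in Theorem~\ref{main} are optimal.

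\section{Arrival process}\label{sec:arrival}

Put $\ell=\ln n$ and $\rho=\ell^2/\sqrt k+k\lambda\ell/\sigma$. In proving Theorem~\ref{main} we may assume that $\rho$ is below a small absolute constant. Then $n$ is large, and
\[
\ell^4\le k\le\sigma\le n,\qquad \rho\ge n^{-1/2}.
\]

Declare the arcs with $p_e>1-e^{-n}$ to be \emph{fixed}, that is, always present. This changes $D$ with probability at most $n^2e^{-k}$. For every other pair put $J_e=-\ln(1-p_e)\le n$. Let $\omega$ be a Poisson process of \emph{points} $z=(e,t)$, $0<t<1$, with intensity $J_e\,dt$. Each point is a copy of the arc $e$, arriving at time $t$. The fixed arcs and the points together realize $D$, apart from multiplicities.

Call a strong component \emph{large} if its weight exceeds $m$. Let $f_x(\omega)$ be the indicator that $x$ lies in a large component, and set
\[
X=\sum_xw_xf_x,\qquad \nabla_zF(\omega)=F(\omega+z)-F(\omega).
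\]
Every $f_x$ is increasing. We write $\nabla_e$ when the arrival time is irrelevant. Both $X$ and $L_1$ lie in $[0,n]$, and they agree with probability at least $1-(1+n^2)e^{-k}$. So it suffices to prove the theorem for $X$, and from now on $\sigma^2=\Var X$.

We use the following standard facts about a Poisson process of finite intensity $\nu$; see Last and Penrose~\cite{LP}. The Mecke formula says that
\[
E\sum_{z\in\omega}F(z,\omega)=\int EF(z,\omega+z)\,d\nu,
\]
and it has the obvious version for ordered pairs of distinct points. For a bounded deterministic function $a$ it gives
\begin{equation}\label{russo}
E\sum_{z\in\omega}a_z\bigl(F(\omega)-F(\omega-z)\bigr)=\int a_zE\nabla_zF\,d\nu
=E\Bigl[F\Bigl(\sum_{z\in\omega}a_z-\int a\,d\nu\Bigr)\Bigr].
\end{equation}
Let a subscript $t$ denote conditioning on the points that arrive before time $t$. The martingale representation of bounded functionals gives
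\begin{equation}\label{cov}
\Cov_t(F,G)=E_t\int_t^1\sum_eJ_e\,E_{t'}[\nabla_{(e,t')}F]\,E_{t'}[\nabla_{(e,t')}G]\,dt'.
\end{equation}

Call $\omega$ \emph{good} if it has exactly one large component and, for every $z\in\omega$, the configuration $\omega-z$ also has exactly one large component and $X(\omega)-X(\omega-z)\le\lambda$. Otherwise $\omega$ is \emph{bad}. The total intensity is at most $n^3$, so \eqref{hyp} and the Mecke formula give
\begin{equation}\label{bad}
P(\omega\text{ is bad})\le n^6e^{-k}.
\end{equation}

\paragraph{Conventions.}
We write $A\lesssim B$ if for every fixed $K$ we have $A\le C_K(B+n^{-K})$, where $C_K$ depends on $K$ alone. Adapting the term used in~\cite{PP}, we say that $A\lesssim B$ \emph{quite surely} (q.s.) if for every $K$ this inequality holds with probability at least $1-C_Kn^{-K}$. The variables to be estimated are bounded by a fixed power of $n+|\omega|$. Hence q.s.\ bounds can be integrated, and events of probability $e^{-k/8}$ can be ignored. The proof needs only finitely many values of $K$, so its final constant is absolute.

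We shall need to condition on $\omega$ and to thin it. For this reason, Sections~\ref{sec:series} and~\ref{sec:parallel} deal with an arbitrary \emph{Poisson model}: any set of fixed arcs on $V$, together with a Poisson process of points whose intensity $\nu$ has total mass at most $n^3$. The definitions of $f_x$, $X$ and ``good'' stay the same. In those sections $a$ is a deterministic function on the points, with values in $[0,n^2]$, and $\|a\|^2=\int a^2d\nu$.

A point $z\in\omega$ is \emph{pivotal} for $x$ if $f_x(\omega)=1$ and $f_x(\omega-z)=0$. Define
\begin{equation}\label{HB}
H_a(x)=\sum_{z\in\omega\text{ pivotal for }x}a_z,\qquad B_a(x)=\int a_z\nabla_zf_x\,d\nu .
\end{equation}
By monotonicity, $\nabla_z\nabla_{z'}f_x\in\{-1,0,1\}$. It equals $1$ exactly when $z$ and $z'$ are both pivotal for $x$ in $\omega+z+z'$. It equals $-1$ exactly when $\nabla_zf_x=\nabla_{z'}f_x=1$. So $H_a$ accounts for arcs in series, and $B_a$ for arcs in parallel.

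\section{Arcs in series}\label{sec:series}

For $T\subseteq V$ put
\[
N(T)=\sum_{z\in\omega,\ \tail z\in T}a_z-\int_{\tail z\in T}a\,d\nu,\qquad
R(T)=\sum_{z\in\omega,\ \tail z\in T}a_z^2+\int_{\tail z\in T}a^2\,d\nu .
\]
A \emph{search} inspects distinct vertices one at a time. At each vertex it reveals all points with that tail, and it uses what has been revealed to choose the next vertex or to stop. Given its outcome, the points with uninspected tails still form a Poisson process of intensity $\nu$ there.

\begin{lemma}\label{search}
If $T$ is the set inspected by a search, then q.s.\ $N(T)^2\lesssim\ell R(T)$.
\end{lemma}

\begin{proof}
We use self-normalization, as in Bercu and Touati~\cite{BT}. For all real $y$ we have $e^{y-y^2/2}\le1+y+y^2/2$. So, for a vertex $u$ and real $\theta$,
\[
\ln Ee^{\theta N(\{u\})-\theta^2R(\{u\})/2}
=\int_{\tail z=u}\Bigl(e^{\theta a-\theta^2a^2/2}-1-\theta a-\frac{\theta^2a^2}{2}\Bigr)d\nu\le0 .
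\]
Multiplying along the search, we get $Ee^{\theta N(T)-\theta^2R(T)/2}\le1$. Hence
\[
|N(T)|\le\theta R(T)/2+(K+1)\ell/\theta
\]
holds simultaneously for all powers of two $\theta\in[n^{-5},n^{K+1}]$, with probability $1-O_K(n^{-K})$. Also $R(T)\le n^8$, except with exponentially small probability. Choose $\theta$ within a factor $2$ of $(\ell/(R(T)+n^{-2K}))^{1/2}$.
\end{proof}

\begin{proposition}\label{series}
In a Poisson model with $P(\omega\text{ is bad})\le e^{-k/8}$,
\[
E\sum_xw_xH_a(x)^2\lesssim\lambda\ell\,\|a\|^2 .
\]
\end{proposition}

\begin{proof}
Denote the left side by $\mathcal H^2$.

\medskip\noindent{\bf Step 1: choosing a root.}
Let $S_o(\omega)$ be the strong component of a vertex $o$. Put $\pi_o(\omega)=w_o/w(S_o(\omega))$ if $f_o(\omega)=1$, and $\pi_o(\omega)=0$ otherwise. For good $\omega$, this is a probability distribution on the large component. Call $o$ \emph{safe} for $z\in\omega$ if $f_o(\omega-z)=1$. If $\omega$ is good and $o$ is safe for $z$, then
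\begin{equation}\label{pi}
\pi_o(\omega)\le\pi_o(\omega-z)\le2\pi_o(\omega).
\end{equation}
Introduce the set that $z$ cuts off from $o$, and the weight of its part in $S_o$:
\[
T_{o,z}=\Out_\omega(o)\setminus\Out_{\omega-z}(o),\qquad F_{o,z}=w(S_o\cap T_{o,z}).
\]
If $\omega$ is good and $o$ is safe for $z$, then $z$ is pivotal for every vertex of $S_o\cap T_{o,z}$. In particular $F_{o,z}\le\lambda$.

Let $H_o^+(x)$ be the sum of $a_z$ over those $z\in\omega$ for which $o$ is safe and $x\in S_o\cap T_{o,z}$. Define $H_o^-(x)$ in the same way, with all arcs reversed. Suppose that $\omega$ is good. If $z$ is pivotal for $x$ and $o$ is safe for $z$, then deleting $z$ destroys all paths from $o$ to $x$ or all paths from $x$ to $o$. So $z$ is counted in $H_o^+(x)$ or in $H_o^-(x)$. The vertices that are safe for two given points have $\pi$-mass at least $1-2\lambda/m\ge1/2$. Therefore
\[
H_a(x)^2\le2\sum_o\pi_o\bigl(H_o^+(x)+H_o^-(x)\bigr)^2 .
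\]
Reversing the arcs does not change $\mathcal H$. It is thus enough to prove
\begin{equation}\label{goal}
E\sum_o\pi_o\sum_xw_xH_o^+(x)^2\lesssim\lambda\|a\|^2+\sqrt{\lambda\ell}\,\|a\|\,\mathcal H,
\end{equation}
since this gives a quadratic inequality for $\mathcal H$ that implies the claim.

\medskip\noindent{\bf Step 2: summing out the second arc.}
Expand the square in \eqref{goal}. The diagonal terms contribute $\lesssim\lambda\|a\|^2$. Suppose that $x\in T_{o,z}\cap T_{o,z'}$ with $z\ne z'$. A simple path from $o$ to $x$ contains both points, say $z$ before $z'$. Its part from $\tail z'$ to $x$ avoids $z$, so $\tail z'\in T_{o,z}$, and hence $T_{o,z'}\subseteq T_{o,z}$. Thus, for a fixed $o$,
\begin{equation}\label{nested}
\text{any two of the sets $T_{o,z}$ are nested or disjoint.}
\end{equation}
Moreover, deleting $z'$ leaves $\Out_{\omega-z}(o)$ unchanged and makes $x$ unreachable from $o$. So if $x\in S_o$, it contributes $w_x$ to $F_{o,z}(\omega)-F_{o,z}(\omega-z')$. By \eqref{pi}, the off-diagonal terms contribute $\lesssim I$, where
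\[
I=E\sum_o\sum_{z\in\omega}a_z\,\pi_o(\omega-z)
\sum_{\substack{z'\in\omega-z\\ \tail z'\notin\Out_{\omega-z}(o)}}a_{z'}\bigl(F_{o,z}(\omega)-F_{o,z}(\omega-z')\bigr).
\]
All terms of this sum are nonnegative.

Apply the Mecke formula to $z$, so that $z$ is deterministic and $\omega-z$ is the Poisson process. Condition on the search that finds $O=\Out_{\omega-z}(o)$. This determines $\pi_o(\omega-z)$, and the points with tails outside $O$ remain Poisson. By \eqref{russo}, the inner sum has the same conditional mean as $F_{o,z}N(V\setminus O)$. We may assume that $\tail z\in O$ and $\head z\notin O$, since otherwise $F_{o,z}=0$. Now continue the search from $\head z$. It inspects exactly $T_{o,z}$, and it determines $F_{o,z}$. The remaining vertices contribute mean zero to $N$. Undoing the Mecke formula, we obtain
\begin{equation}\label{I}
I=E\sum_o\sum_{z\in\omega}a_z\,\pi_o(\omega-z)\,F_{o,z}\,N(T_{o,z}).
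\end{equation}
The same conditioning, with Lemma~\ref{search}, shows that q.s.\ $N(T_{o,z})^2\lesssim\ell R(T_{o,z})$ for all $o$ and all $z\in\omega$ at once.

\medskip\noindent{\bf Step 3: using the nesting.}
Let $N_o^*(x)$ be the maximum of $|N(T_{o,z})|$ over the points $z$ counted in $H_o^+(x)$. Write $F_{o,z}$ in \eqref{I} as a sum over $x$. Then \eqref{pi} and the Cauchy--Schwarz inequality give
\[
I\lesssim E\sum_o\pi_o\sum_xw_xH_a(x)N_o^*(x)
\lesssim\mathcal H\Bigl(E\sum_o\pi_o\sum_xw_xN_o^*(x)^2\Bigr)^{1/2}.
\]
Fix $o$, and consider the maximal sets among those $T_{o,z}$ for which $o$ is safe. By \eqref{nested} they are disjoint. For good $\omega$, each of them meets $S_o$ in a set of weight at most $\lambda$. As $R$ is nonnegative and additive, q.s.
\[
\sum_xw_xN_o^*(x)^2\lesssim\ell\sum_{T\text{ maximal}}\lambda R(T)\le\lambda\ell R(V).
\]
Since $ER(V)=2\|a\|^2$, this proves \eqref{goal}.
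\end{proof}

\section{Arcs in parallel}\label{sec:parallel}

We start with a rough bound for a single vertex. It is a directed form of the two-cluster estimate of~\cite{AKN}.

\begin{lemma}\label{contact}
In a Poisson model with $P(\omega\text{ is bad})\le e^{-k/8}$, q.s.\ $\max_xB_a(x)\lesssim\sqrt{\ell R(V)}$.
\end{lemma}

\begin{proof}
For $v\notin\Out(u)$, let $\beta(u,v)$ be the integral of $a\,d\nu$ over the points with tail in $\Out(u)$ and head in $\In(v)$. Find $\In(v)$ by a backward search, which reveals all points with heads in that set. The points with heads outside $\In(v)$ form a new Poisson model. Let $N'$ be the function $N$ of this model.

If $u\notin\In(v)$, then $\Out(u)$ is the same in both models, and no point of $\omega$ leads from it into $\In(v)$. Hence
\[
\beta(u,v)=N'(\Out(u))-N(\Out(u)).
\]
By Lemma~\ref{search}, applied in each model, q.s.\ $\beta(u,v)\lesssim\sqrt{\ell R(V)}$ for all such pairs.

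Now let $\omega$ be good, let $o$ lie in its large component, and let $f_x(\omega)=0$. If $\omega+z$ is good and $\nabla_zf_x=1$, then $z$ puts $x$ and $o$ in one strong component. These points $z$ contribute at most $\beta(o,x)$ to $B_a(x)$ if $x\notin\Out(o)$, and at most $\beta(x,o)$ otherwise. The other points can be ignored, because
\begin{equation}\label{plusbad}
\int P(\omega+z\text{ is bad})\,d\nu=E\bigl[|\omega|1_{\{\omega\text{ is bad}\}}\bigr]\lesssim0 .\qedhere
\end{equation}
\end{proof}

The idea of the next proof is as follows. Suppose that $x$ is outside the giant, although many absent arcs would bring it in. Thin the digraph slightly. If those arcs would still bring $x$ in, then it is very unlikely that none of them was among the deleted points. If they no longer would, then each of them is in series with a deleted point, and Proposition~\ref{series} applies.

\begin{proposition}\label{parallel}
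In a Poisson model with $P(\omega\text{ is bad})\le e^{-k/2}$,
\[
E\sum_xw_xB_a(x)^2\lesssim\Bigl(\ell\sqrt{\frac{\Var X}{k}}+k\lambda\Bigr)\|a\|^2 .
\]
\end{proposition}

\begin{proof}
Since $B_a(x)^2\le n^3\|a\|^2$, we may assume that $1/\|a\|$ is bounded by a power of $n$ depending on $K$. Put
\[
r=\frac{\sqrt k}{2\|a\|},\qquad b=a1_{\{ra\le1/2\}} .
\]
The function $a-b$ is supported on a set of measure at most $k$. So, by Cauchy--Schwarz and \eqref{plusbad},
\[
E\sum_xw_xB_{a-b}(x)^2\le k\int a_z^2E\nabla_zX\,d\nu\lesssim k\lambda\|a\|^2 .
\]
It remains to treat $b$. As $kb^2\le\|a\|^2$, we have $E\exp\bigl(k\sum_{z\in\omega}b_z^2/\|a\|^2\bigr)\le e^{2k}$. Thus $\sum_{z\in\omega}b_z^2\le3\|a\|^2$ with probability at least $1-e^{-k}$, and Lemma~\ref{contact} gives
\begin{equation}\label{Bmax}
\max_xB_b(x)\lesssim\sqrt\ell\,\|a\|\qquad\text{q.s.}
\end{equation}

Give the points independent uniform marks $u_z\in[0,1]$. For $0\le s\le r$ let $\omega^s=\{z\in\omega:u_z>sb_z\}$. This is a Poisson process of intensity $(1-sb)\nu\ge\nu/2$. The density of its law with respect to that of $\omega$ has second moment $\exp(s^2\|b\|^2)\le e^{k/4}$. By Cauchy--Schwarz, $\omega^s$ is bad with probability at most $e^{-k/8}$, so Proposition~\ref{series} applies to it.

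Split $B_b(x)=B'(x)+B''(x)$, where
\begin{align*}
B'(x)&=1_{\{f_x(\omega)=0\}}\int b_z\,f_x(\omega^r+z)\,d\nu,\\
B''(x)&=1_{\{f_x(\omega)=0\}}\int b_z\bigl(f_x(\omega+z)-f_x(\omega^r+z)\bigr)\,d\nu .
\end{align*}

Consider $B'$. The deleted points $\omega\setminus\omega^r$ form a Poisson process of intensity $rb\nu$, independent of $\omega^r$. If $f_x(\omega)=0$, none of them has $f_x(\omega^r+z)=1$. Hence $P(rB'(x)>y)\le e^{-y}$ for all $y\ge0$. By \eqref{russo},
\[
E\sum_xw_xB_b(x)=\Cov\Bigl(X,\sum_{z\in\omega}b_z\Bigr)\le\|a\|\sqrt{\Var X}.
\]
It follows that
\[
E\sum_xw_xB'(x)^2\lesssim\frac{\ell}{r}\,\|a\|\sqrt{\Var X}=2\ell\sqrt{\frac{\Var X}{k}}\,\|a\|^2 .
\]

Consider $B''$. If $z$ contributes to $B''(x)$, then $f_x(\omega^s+z)$ falls from $1$ to $0$ at some moment $s\le r$, when a point $z'$ is deleted. Also $f_x(\omega^s+z')\le f_x(\omega)=0$. So $z$ and $z'$ are both pivotal for $x$ in $\omega^s+z+z'$. Deletions occur with intensity $b_{z'}\,d\nu\,ds$. We use the Mecke formula first for the deleted point, and then for pairs of points of $\omega^s$:
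\begin{align*}
E\sum_xw_xB''(x)
&\le\int_0^r\sum_xw_x\iint b_zb_{z'}P\bigl(\nabla_z\nabla_{z'}f_x(\omega^s)=1\bigr)\,d\nu\,d\nu\,ds\\
&\le4\int_0^rE\sum_xw_xH_b(x;\omega^s)^2\,ds\lesssim r\lambda\ell\|a\|^2 .
\end{align*}
With \eqref{Bmax}, this gives $E\sum_xw_xB''(x)^2\lesssim\sqrt k\,\lambda\ell^{3/2}\|a\|^2\le k\lambda\|a\|^2$.
\end{proof}

\section{Weights that depend on the past}\label{sec:feedback}

We return to the arrival process. Let $\eta_t$ be the multiset of arcs that arrive before time $t$, with their arrival times forgotten. A \emph{feedback} is a measurable function $a_e(t)=a_e(t,\eta_t)$ with values in $[0,n^2]$. We define $H_a$ and $B_a$ by \eqref{HB}, giving the point $(e,t)$ the weight $a_e(t)$. Put
\[
|a(t)|^2=\sum_eJ_ea_e(t)^2,\qquad W_t=\Var_tX,\qquad U_t=\sqrt{W_t+\sigma^2}.
\]

\begin{proposition}\label{feedback}
For every feedback $a$,
\[
E\sum_xw_x\bigl(H_a(x)^2+B_a(x)^2\bigr)\lesssim\rho\,E\int_0^1U_t|a(t)|^2\,dt .
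\]
\end{proposition}

\begin{proof}
Given the past at time $t$, regard the earlier arcs as fixed. The later points then form a Poisson model. By \eqref{bad}, this model is bad with probability at most $e^{-k/2}$, except on an event of probability $n^6e^{-k/2}$, which we may ignore. In this model the numbers $a_e(t)$ are deterministic.

\medskip\noindent{\bf Parallel part.}
Let $B_t(x)=(1-t)\sum_eJ_ea_e(t)\nabla_ef_x$. This is the quantity $B$ of the conditional model, for weights of squared norm $(1-t)|a(t)|^2$. We have $B_a(x)=\int_0^1B_t(x)(1-t)^{-1}dt$. The times $t>1-n^{-K-11}$ can be ignored, and the other times have total mass $O_K(\ell)$ under $dt/(1-t)$. By Cauchy--Schwarz and Proposition~\ref{parallel},
\[
E\sum_xw_xB_a(x)^2\lesssim\ell\,E\int_0^1\Bigl(\ell\sqrt{\frac{W_t}{k}}+k\lambda\Bigr)|a(t)|^2\,dt
\le\rho\,E\int_0^1U_t|a(t)|^2\,dt .
\]

\medskip\noindent{\bf Series part.}
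Put $\mathcal H^2=E\sum_xw_xH_a(x)^2$ and $\alpha^2=E\int_0^1|a(t)|^2dt$. Expand $\mathcal H^2$ as a sum over pairs of points. The diagonal contributes $\lesssim\lambda\alpha^2$. Pairs of distinct points that arrive within time $n^{-K-11}$ of each other contribute $O(n^{-K})$. Sort the other pairs into $O_K(\ell)$ classes, according to the dyadic interval $(h,2h]$ that contains the difference of their arrival times. By the Mecke formula, such a class contributes $2P_h$, where
\[
P_h=\iint\limits_{\substack{0<t<t'<1\\ h<t'-t\le2h}}\sum_{e,e'}J_eJ_{e'}
E\Bigl[a_e(t,\eta_t)\,a_{e'}(t',\eta_{t'}+e)\sum_xw_x(\nabla_e\nabla_{e'}f_x)_+\Bigr]dt\,dt' .
\]
Neither $\eta_{t'}+e$ nor $f_x$ records when $e$ arrived. So we may spread the arrival of $e$ uniformly over $(t,t+h]$, while keeping the weight $a_e(t,\eta_t)$. To be precise, let
\[
H'_t(x)=\sum_{\substack{(e,s)\text{ pivotal for }x\\ t<s\le t+h}}a_e(t),\qquad
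H''_t(x)=\sum_{\substack{(e,s)\text{ pivotal for }x\\ t+h<s\le t+2h}}a_e(s).
\]
The Mecke formula shows that
\[
P_h=\frac1h\int_0^1E\sum_xw_xH'_t(x)H''_t(x)\,dt .
\]
The weights in $H'_t$ are known at time $t$, and their squared norm is at most $h|a(t)|^2$. By Proposition~\ref{series}, used with $2K+12$ in place of $K$ to absorb the factor $1/h$,
\[
\frac1h\int_0^1E\sum_xw_xH'_t(x)^2\,dt\lesssim\lambda\ell\alpha^2 .
\]
On the other hand, $H''_t(x)\le H_a(x)$ and $\int_0^1H''_t(x)\,dt\le hH_a(x)$, so
\[
\frac1h\int_0^1E\sum_xw_xH''_t(x)^2\,dt\le\mathcal H^2 .
\]
Thus $P_h\lesssim\sqrt{\lambda\ell}\,\alpha\mathcal H$. Summing over the classes, we get $\mathcal H^2\lesssim\lambda\alpha^2+\ell\sqrt{\lambda\ell}\,\alpha\mathcal H$, and so $\mathcal H^2\lesssim\lambda\ell^3\alpha^2$. Finally, $\lambda\ell^3\le\rho\sigma\le\rho U_t$.
\end{proof}

\section{Characteristic function of the giant}\label{sec:cf}

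Both $M_t=E_tX$ and $W_t$ are functions of $(t,\eta_t)$. If $e$ arrives at time $t$, they jump by
\[
g_e(t)=E_t\nabla_eX\qquad\text{and}\qquad v_e(t)=\Var_t(X+\nabla_eX)-\Var_tX,
\]
respectively. The predictable quadratic variation of $M$ is $Q_t=\int_0^t|g(s)|^2ds$. By \eqref{cov}, $W_t=E_t[Q_1-Q_t]$. Hence
\[
Z_t=W_t+Q_t-\sigma^2
\]
is a martingale with jumps $v_e(t)$, with $Z_0=0$ and $Z_1=Q_1-\sigma^2$.

\begin{lemma}\label{qv}
$E|Q_1-\sigma^2|\lesssim\rho\sigma^2$.
\end{lemma}

\begin{proof}
We can write $v_e(t)$ in two ways:
\[
v_e(t)=2\Cov_t(\nabla_eX,X)+\Var_t\nabla_eX=2\Cov_t(\nabla_eX,X+\nabla_eX)-\Var_t\nabla_eX .
\]
Drop the variances, and apply \eqref{cov}. Since $g\ge0$, we obtain
\begin{align*}
v_e(t)&\le2E_t\int_t^1\sum_{e'}J_{e'}\,g_{e'}(t',\eta_{t'}+e)\sum_xw_x(\nabla_e\nabla_{e'}f_x)_+\,dt',\\
-v_e(t)&\le2E_t\int_t^1\sum_{e'}J_{e'}\,g_{e'}(t',\eta_{t'})\sum_xw_x\,\nabla_ef_x\,\nabla_{e'}f_x\,dt' .
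\end{align*}
In the first line $g$ is evaluated with $e$ present, and in the second with $e$ absent. This matches the definitions of $H_g$ and $B_g$. So, for any feedback $a$, the Mecke formula gives
\begin{equation}\label{dual}
E\int_0^1\sum_eJ_ea_e(t)|v_e(t)|\,dt\le2E\sum_xw_x\bigl(H_a(x)H_g(x)+B_a(x)B_g(x)\bigr).
\end{equation}
Take $a_e(t)=|v_e(t)|/U_t$, and set
\[
\Gamma=E\int_0^1\frac{|v(t)|^2}{U_t}\,dt,\qquad\Psi=E\int_0^1U_t|g(t)|^2\,dt .
\]
The left side of \eqref{dual} is $\Gamma$. By Cauchy--Schwarz and Proposition~\ref{feedback}, applied to $a$ and to $g$, the right side is $\lesssim\rho\sqrt{\Gamma\Psi}$. Therefore
\begin{equation}\label{GP}
\Gamma\lesssim\rho^2\Psi .
\end{equation}

To bound $\Psi$, apply It\^o's formula to $U_t^3=(2\sigma^2-Q_t+Z_t)^{3/2}$. For $y\ge-1$ we have $(1+y)^{3/2}\le1+3y/2+y^2/2$. Hence
\[
\sigma^3-(2\sigma^2)^{3/2}=EU_1^3-U_0^3\le-\tfrac32\Psi+\tfrac12\Gamma ,
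\]
so $\Psi\le2\sigma^3+\Gamma/3$. As $\rho$ is small, \eqref{GP} now yields $\Gamma\lesssim\rho^2\sigma^3$.

The process $W$ is a nonnegative supermartingale that starts at $\sigma^2$. So $P(\sup_tW_t>y\sigma^2)\le1/y$, and $E\sup_tU_t=O(\sigma)$. Lenglart's inequality~\cite{Lenglart} gives $E|Z_1|\le3E\langle Z\rangle_1^{1/2}$, where $\langle Z\rangle_1=\int_0^1|v(t)|^2dt$. Consequently
\[
E|Z_1|\le3\bigl(E\sup_tU_t\bigr)^{1/2}\,\Gamma^{1/2}\lesssim\rho\sigma^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $g_e(t)\le\lambda+nP_t(\nabla_eX>\lambda)$. So, by \eqref{plusbad},
\[
E\int_0^1\sum_eJ_eg_e(t)^3\,dt\lesssim\lambda\sigma^2\le\rho\sigma^3 .
\]
Let $\tau$ be the first time at which $Q_t=\sigma^2$, or $\tau=1$ if there is no such time. For real $\theta$ and $t\le\tau$ put
\[
Y_t=\exp\bigl(i\theta(M_t-M_0)-\theta^2(\sigma^2-Q_t)/2\bigr).
\]
Then $|Y_t|\le1$, and the drift of $Y$ is $Y_t\sum_eJ_e(e^{i\theta g_e}-1-i\theta g_e+\theta^2g_e^2/2)$. Therefore
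\[
|EY_\tau-e^{-\theta^2\sigma^2/2}|=O(\rho|\theta|^3\sigma^3).
\]
Furthermore,
\begin{align*}
\bigl|Y_\tau-e^{i\theta(M_\tau-M_0)}\bigr|&\le\tfrac12\theta^2(\sigma^2-Q_1)_+,\\
\bigl|Ee^{i\theta M_1}-Ee^{i\theta M_\tau}\bigr|&\le\tfrac12\theta^2E(M_1-M_\tau)^2=\tfrac12\theta^2E(Q_1-\sigma^2)_+ .
\end{align*}
Put $\theta=u/\sigma$. By Lemma~\ref{qv}, for all real $u$,
\[
\bigl|Ee^{iu(X-EX)/\sigma}-e^{-u^2/2}\bigr|=O\bigl(\rho(u^2+|u|^3)\bigr).
\]
The additive terms $n^{-K}$ have been absorbed, since $\rho\ge n^{-1/2}$ and $\sigma\ge1$. By Esseen's smoothing inequality, the Kolmogorov distance is $O(\rho T^3+1/T)$ for every $T\ge1$. Take $T=\rho^{-1/4}$.
\end{proof}

\section{Joint distribution of vertices and arcs}\label{sec:joint}

\subsection{Sparse digraphs with a linear giant}

\begin{proof}[Proof of Theorem~\ref{joint}]
Let $\alpha,\beta\in[0,1]$, possibly depending on $n$, have $\max(\alpha,\beta)=1$. We first show that $\alpha|V_1|+\beta|A_1|$ has variance $\Omega(n)$. Call a strong component large if it has more than $\delta n/2$ vertices, and define $f_v$ accordingly. Let $Y$ be $\alpha$ times the number of vertices, plus $\beta$ times the number of arcs, inside large components. Then $Y$ is increasing, and it equals $\alpha|V_1|+\beta|A_1|$ with probability at least $1-e^{-\ell^5}$.

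Let $D^v$ be $D$ without the arcs into $v$. It has the law of $D$ conditioned on an event of probability at least $e^{-\Delta}$. So, with probability $1-O(e^{-\ell^5})$, the digraph $D^v$ has a large component $S$ and $D$ has only one. Suppose that, in addition, $f_v(D)=1$. A shortest path from $S$ to $v$ uses one arc $uv$ into $v$, and a shortest path from $v$ to $S$ uses none. Hence $f_v(D^v+uv)=1$, and we conclude that
\[
\sum_up_{uv}P\bigl(f_v(D^v+uv)=1\bigr)\ge P(f_v=1)-O(e^{-\ell^5}).
\]
If $v$ has in-degree zero and $f_v(D^v+uv)=1$, then adding $uv$ raises $Y$ by at least $\alpha+\beta\ge1$. The in-degree of $v$ is independent of $D^v$. So, writing $e(D)$ for the number of arcs,
\[
\Cov(Y,e(D))=\sum_{uv}p_{uv}E\bigl[Y(D+uv)-Y(D)\bigr]\ge(1-o(1))e^{-\Delta}\delta n .
\]
As $\Var e(D)\le\Delta n$, we get $\Var Y=\Omega(n)$.

Now subdivide each potential arc $uv$ by a new vertex. Give the first half probability $p_{uv}$, and the second half probability $1$. Give weight $\alpha$ to the old vertices and $\beta$ to the new ones. The new digraph has $n^2$ vertices, and a strong component of $D$ with $i$ vertices and $j$ arcs acquires weight $\alpha i+\beta j$. By \eqref{sparse}, all in- and out-degrees of $D$ are at most $\ell^5$ with probability $1-o(e^{-\ell^5})$. So \eqref{hyp} holds with
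\[
m=\delta n/2,\qquad\lambda=4\ell^5n^{1/2-\delta},\qquad k=\ell^5/2 .
\]
By Theorem~\ref{main}, $\alpha|V_1|+\beta|A_1|$ is asymptotically normal.

Finally, take any weak limit of the standardized pair along a subsequence on which the correlation converges. Its marginals are Gaussian, so its characteristic function is entire. On the nonnegative quadrant, this function agrees with that of the required Gaussian law. Hence they agree everywhere.
\end{proof}

\subsection{Transfer from the undirected graph}

We use the correspondence of Karp~\cite{Karp}, in the form for successive searches that appears in~\cite{PP}. A search that tests only pairs leading to undiscovered vertices tests each unordered pair at most once. So, when $p_{uv}=p_{vu}$, it has the same law in $D$ as in $G$. Thus, for a set $\mathcal R$ and a vertex $b$, the pair $(\Out(\mathcal R),\Out(b)\setminus\Out(\mathcal R))$ is distributed as $(C(\mathcal R),C(b)\setminus C(\mathcal R))$. Here $C(\cdot)$ is the union of the components of $G$ that meet the given set. The same is true for $\In$.

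\begin{proof}[Proof of Theorem~\ref{symmetric}(i)]
Put $\lambda=n^{1/2-\delta}$. Call an event \emph{overwhelming} if it fails with probability at most $n^{O(1)}e^{-\ell^6}$. By \eqref{sparse}, if a property of $D$ is overwhelming, then so is the event that it holds for all the digraphs $D-e$. Let
\[
I=\{a:|\Out(a)|>\lambda\},\qquad O=\{a:|\In(a)|>\lambda\}.
\]
The following properties, and their duals for $\In$, are overwhelming.
\begin{itemize}
\item[(a)] If $a\in I$, then $|\Out(a)|\ge\delta n$, and $|\Out(b)\setminus\Out(a)|\le\lambda$ for every $b$.
\item[(b)] $|I|\ge2\lambda$.
\item[(c)] $|\Out(v)\setminus O|\le2\lambda$ for every $v$.
\end{itemize}
Property (a) follows from the correspondence and a union bound. For (b), let $\mathcal R$ consist of $r=\lceil\ell^7\rceil$ independent uniform vertices. If $|I|<2\lambda$, then $\mathcal R$ misses $I$ with probability at least $1/2$, and in that case $|\Out(\mathcal R)|\le r\lambda<\delta n$. By the correspondence, the last event has probability at most $e^{-\ell^6}+(1-\delta)^r$. For (c), count the pairs $(a,x)$ with $a\in I$ and $x\in\Out(v)\setminus\Out(a)$. There are at most $\lambda|I|$ of them, and each $x\in\Out(v)\setminus O$ lies in at least $|I|-\lambda\ge|I|/2$.

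Let $Y=|O\cap I|$ and $\theta_v=P(|C(v)|>\lambda)$. By Harris's inequality, $EY\ge\sum_v\theta_v^2\ge\delta^2n/2$. Adding an arc to a digraph that satisfies (c) and its dual raises $Y$ by at most $4\lambda$. Expose the arcs one at a time. The increment of the Doob martingale of $Y$ at $e$ is $(1_{\{e\in D\}}-p_e)$ times a predictable factor. By Markov's inequality and a union bound, it is overwhelming that all these factors lie in $[0,5\lambda]$. Stop the martingale just before a factor exceeds $5\lambda$. Its predictable quadratic variation is then at most $25\lambda^2\Delta n$. By Freedman's inequality~\cite{Freedman}, it deviates by $\delta^2n/4$ with probability $\exp(-\Omega(n/\lambda^2))$. So $Y\ge\delta^2n/4$ is overwhelming.

Choose $o\in O\cap I$. By (a), there are at most $\lambda n$ pairs $(b,x)$ with $x\in\Out(b)\setminus\Out(o)$. By the dual of (a), each $x\in O\setminus\Out(o)$ lies in at least $\delta n$ of them. So $|O\setminus\Out(o)|\le\lambda/\delta$, and dually $|I\setminus\In(o)|\le\lambda/\delta$. Therefore
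\[
L_1\ge Y-2\lambda/\delta\ge\delta^2n/5 .
\]
Of two distinct strong components, one is unreachable from the other, so (a) gives $L_2\le\lambda$.

These conclusions hold for all $D-uv$ as well. Let $o$ lie in the giant of $D-uv$. By (a), restoring $uv$ adds at most $\lambda$ vertices to $\Out(o)$, and by its dual at most $\lambda$ to $\In(o)$. Hence $\Lambda\le2\lambda$. So Theorem~\ref{joint} applies, with $\delta^2/5$ in place of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{symmetric}(ii)]
We check the hypothesis of (i) by the usual search and sprinkling arguments. Put $c'=(1+c)/2$. Choose $\delta\in(0,1/4)$ with $(1-3\delta)c'>1$, and let $\gamma=\min(\delta/2,1/(4c))$. The least eigenvalue is at most $-1$, so $d\ge4c$, and \eqref{sparse} holds. The expander mixing lemma gives two facts. A set of $j\le2\delta n$ vertices has at least $(1-3\delta)dj$ boundary edges. Two disjoint sets of at least $\delta n$ vertices each are joined by at least $\delta^2dn/2$ edges.

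Let the edge probability be at least $c'/d$. If a search has just completed components with $j\le2\delta n$ vertices in total, then it has tested at least $(1-3\delta)dj$ edges and found fewer than $j$. By Chernoff's bound, this has probability $e^{-\Omega(j)}$. So, with probability $1-\exp(-\Omega(n^{1/4}))$, no component has size in $[n^{1/4},2\delta n]$, and some component has at least $\delta n$ vertices. For the second claim, note that otherwise a search through successive components would complete a total in $[\delta n,2\delta n]$.

For uniqueness, write $G=G'\cup G''$, where $G'$ has edge probability $c'/d$, and $G''$ is independent of it, with edge probability $\Omega(1/d)$. Reveal $G'$, and choose a component $S$ of it with $|S|\ge\delta n$. Then reveal $G''$ outside $S$. The graph $G-S$ has at most $1/\delta$ components of size at least $\delta n$. Each of them is joined to $S$ by an edge of $G''$ with probability $1-e^{-\Omega(n)}$. Thus all components of $G$ but one have at most $n^{1/4}$ vertices, and part (i) applies.
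\end{proof}

\end{document}
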